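# Graded Lie superalgebras of finite coclass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shalev and Zelmanov proved in 1997 that the main coclass conjectures hold for graded Lie algebras generated in degree one over a field of characteristic zero. We solve the corresponding problem for Lie superalgebras. If such a superalgebra $L$ has coclass $r$ and large or infinite class, then $L^{2r+1}$ is nilpotent of class at most two. The index $2r+1$ is best possible for infinitely many $r$. When $L$ is infinite-dimensional it has an abelian ideal of finite codimension, and the parities of its components ultimately repeat an initial segment of the Thue–Morse sequence, of length a power of two not exceeding $2r$.

## 1. Introduction

Throughout this paper a *graded superalgebra* is a Lie superalgebra $L=\bigoplus_{i\ge1}L_i$ over a field $F$ of characteristic zero, graded by finite-dimensional sub-superspaces with $[L_i,L_1]=L_{i+1}$ for all $i$. Its lower central series is given by $L^n=\bigoplus_{i\ge n}L_i$. Its *class* is the number of nonzero components, possibly infinite, and its *coclass* is
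$$\sum_{L_i\ne0}(\dim L_i-1).$$
In finite dimension the coclass is the dimension minus the class.

The coclass conjectures of Leedham-Green and Newman [LGN] concern $p$-groups, and were proved by Leedham-Green [LG] and Shalev [Sh1]. The strongest, Conjecture A, says that a finite $p$-group has a normal subgroup of class at most two whose index is bounded in terms of $p$ and the coclass. Conjecture C says that pro-$p$ groups of finite coclass are soluble.

For Lie algebras in characteristic zero, the case of coclass one goes back to Vergne [V], and Shalev and Zelmanov [SZ] developed a theory for arbitrary coclass. Both the grading and the characteristic matter. The positive part of the Witt algebra is insoluble of maximal class, but is not generated in degree one. In positive characteristic there are insoluble examples which are generated in degree one [Sh2, CMN].

Much less is known about superalgebras. Gómez, Khakimdjanov and Navarro [GKN] treated nilpotent Lie superalgebras of coclass one. There are also partial classifications of filiform superalgebras [Gi, CNS], which are defined by a different condition. We know of no earlier structure theorem for superalgebras of arbitrary finite coclass.

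Theorems on narrow Lie algebras can fail for superalgebras. Martinez and Zelmanov [MZ] proved that a graded Lie algebra in characteristic zero is locally nilpotent if its components have bounded dimensions and its homogeneous elements are ad-nilpotent. Petrogradsky [P] gave a counterexample among superalgebras, and de Morais Costa and Petrogradsky [dMP] gave one with $\dim L_i\le4$ for all $i$. Our main result shows that Conjecture A does survive.

**Theorem 1.** *For each $r\ge1$ there is an integer $c(r)$ with the following property. If $L$ is a graded superalgebra of coclass $r$ and class at least $c(r)$, possibly infinite, then $L^{2r+1}$ is nilpotent of class at most two.*

The ideal $L^{2r+1}$ has codimension at most $3r$, and $L$ has derived length at most $\log_2r+4$. The superalgebras excluded by the hypothesis on the class have bounded dimension. Hence every graded superalgebra of coclass $r$ has an ideal of class at most two whose codimension is bounded in terms of $r$. Our proof gives no explicit value for $c(r)$.

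Theorem 1 rests on a description of the infinite-dimensional case. There $L_i$ is one-dimensional for large $i$, hence even or odd, and we obtain the *parity sequence* of $L$. Recall that the Thue–Morse sequence $0,1,1,0,1,0,0,1,\ldots$ records the parities of the binary digit sums of $0,1,2,\ldots$. We call $L$ *just infinite* if all its nonzero graded ideals have finite codimension.

**Theorem 2.** *Let $L$ be an infinite-dimensional graded superalgebra of finite coclass $r$, and let $n$ be sufficiently large.*

- *(a) The ideal $L^n$ is abelian.*
- *(b) The parity sequence is ultimately periodic, with least period $q=2^s$. Up to a shift and an interchange of parities, it repeats the first $q$ terms of the Thue–Morse sequence.*
- *(c) The quotient $L/C_L(L^n)$ has class $q$, and some even element of $L_q$ acts injectively on $L^n$.*
- *(d) If $L$ is just infinite, then its derived length is $s+2$.*
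- *(e) We have $q\le2r$.*

We call $q$ the *period* of $L$. It equals one for Lie algebras, but for superalgebras the bound in (e) is attained.

**Theorem 3.** *For every power $r\ge2$ of two there is a just infinite graded superalgebra $L$ of coclass $r$ and period $2r$. Its derived length is $\log_2r+3$, and $L^{2r}$ is not nilpotent.*

These results also apply to superalgebras without a grading. Let $f(a,b)$ be the largest class of a nilpotent Lie superalgebra over $F$ whose even and odd parts have dimensions $a\ge1$ and $b$. The equality $f(a,b)=a+b-1$ is the case studied in [GKN].

**Corollary 4.** *The function $a+b-f(a,b)$ is bounded on a set of pairs $(a,b)$ with $a\geq 1$ if and only if $\min\{a,b,|a-b|\}$ is bounded on that set.*

The paper is organized as follows. In Section 2 we collect preliminaries and divide the parity sequence into *constituents*. Section 3 contains two results on polynomials. The first will bound the lengths of constituents, through the vanishing of a range of coefficients in a multiple of a power of $1-Y$. This technique was developed for modular Lie algebras of maximal class by Mattarei [M], Iusa, Mattarei and Scarbolo [IMS], and Mattarei and Ugolini [MU].

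Section 4 proves Theorem 2(a), except for the exclusion of constituents of length three. That step is more technical and is postponed to Section 8. In Section 5 we complete the proof of Theorem 2, using odd analogues of the inflation and deflation of Caranti, Mattarei and Newman [CMN]. Section 6 constructs the superalgebras of Theorem 3, and Section 7 proves Theorem 1 and Corollary 4.

## 2. Uniserial modules and constituents

An element is *homogeneous* if it has both a degree and a parity $|a|$. Ideals, subspaces and submodules are spanned by homogeneous elements unless we say otherwise. Brackets are left-normed and modules are right modules. Thus the Jacobi identity reads
$$[a,[b,c]]=[a,b,c]-(-1)^{|b||c|}[a,c,b].\tag{1}$$
For odd $y$ we have $[a,[y,y]]=2[a,y,y]$ and $[y,y,y]=0$. In particular, a graded superalgebra of class at least three has $\dim L_1\ge2$.

Two simple facts will be used repeatedly. If $L$ has coclass $r$ and an ideal $Z$ contains none of $L_1,\ldots,L_t$, then $\sum_{i\le t}\dim Z_i\le r$. Also, an ideal of dimension at most $r$ is centralized by $L^r$.

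We need the following known results on Lie algebras.

**Theorem 5.** *Let $L$ be an infinite-dimensional graded superalgebra with zero odd part.*

- *(a) (Shalev–Zelmanov [SZ]) If $L$ has finite coclass, then $L$ is soluble.*
- *(b) (Vergne [V]) If $L$ has coclass one, then some nonzero element of $L_1$ centralizes $L^2$.*

Jacobson's theorem on nonsingular derivations [J1] holds for superalgebras with the same proof.

**Lemma 6.** *A finite-dimensional Lie superalgebra over $F$ with an invertible even derivation is nilpotent.*

*Proof.* Assume $F$ algebraically closed, and consider the right multiplications by even or odd generalized eigenvectors of the derivation. Each shifts eigenvalues by a nonzero constant, hence is nilpotent. They form a set closed under supercommutators. By Jacobson's theorem on weakly closed sets of nilpotent operators [J2, Chapter II, §2], they generate a nilpotent associative algebra. ∎

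**Definition 7.** A graded module $V$ for a graded superalgebra $P$, with degrees ranging over $\mathbb Z$ or over all integers $i\ge n$, is *uniserial* if $\dim V_i=1$ and $V_iP_1=V_{i+1}$ for all those $i$.

Every nonzero submodule of a uniserial module contains all components of large degree.

**Lemma 8.** *Let $P$ act faithfully on a uniserial module $V$. Every nonzero homogeneous central element of $P$ is even and acts injectively. The centre has dimension at most one in each degree.*

*Proof.* The kernel and image of a homogeneous central element $z$ are submodules. If the kernel is nonzero, then the image is finite-dimensional, hence zero. An odd central element has square zero on $V$, so it is not injective and must vanish. Finally, two central elements of the same degree have a nontrivial linear combination which annihilates a given $V_i$. ∎

If $P$ is finite-dimensional, then its centre is nonzero. By inverting a homogeneous central element we may then extend $V$ to a uniserial module with components in all integer degrees.

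**Lemma 9.** *Let $G$ be a graded superalgebra with $\dim G_2=\dim G_3=1$. Suppose $G_1$ is spanned by an even element $x$ and a homogeneous element $u$. Then $G_2$ and $G_3$ have the parity of $u$. If $u$ is odd, then $[u,u]=0$ and $G_3=F[u,x,x]$.*

*Proof.* We may assume $u$ odd. Then $[u,u]$ and $[u,x]$ have different parities, so one of them vanishes. If $[u,x]=0$, then $G_3=0$. Hence $[u,u]=0$, and $2[u,x,u]=[u,u,x]=0$. ∎

Now let $L$ be infinite-dimensional, with $\dim L_i=1$ for $i\ge n$, and assume $F$ uncountable. Then $L_1$ is not the union of the centralizers in $L_1$ of these components. So we can choose $x,y\in L_1$, with $x$ even and $y$ odd, and a basis $(e_i)_{i\ge n}$ of $L^n$ such that
$$e_{i+1}=[e_i,x+y].$$
If $e_i$ and $e_{i+1}$ have the same parity, then $[e_i,x]=e_{i+1}$ and $[e_i,y]=0$. Otherwise $[e_i,x]=0$ and $[e_i,y]=e_{i+1}$.

**Definition 10.** Suppose the parity of $e_i$ changes infinitely often. The *constituents* $B_1,B_2,\ldots$ of $L$ are the maximal runs of consecutive $e_i$ of equal parity, starting after the first change. The *length* of a constituent is its number of elements.

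The name follows [CMN]. The element $x$ moves along each constituent and annihilates its last element. The element $y$ takes each last element to the next first element, and annihilates all the others.

## 3. Polynomial arguments

We write $[Y^j]g$ for the coefficient of $Y^j$ in $g$. Elements of
$$R=F[X,Y]/(X^{\alpha+1},Y^{\beta+1})$$
are written in the basis $X^iY^j$ with $i\le\alpha$ and $j\le\beta$.

**Theorem 11.** *Let $\ell\ge2$, let $f_0\in R$ be nonzero and homogeneous of degree $d$, and put $f_t=(Y-X)^tf_0$. Assume the following.*

- *(i) $f_0$ is a linear combination of $X^d$ and $Y^d$.*
- *(ii) For $t<\ell$, no monomial $X^\alpha Y^j$ with $j>0$, or $X^iY^\beta$ with $i>0$, occurs in $f_t$.*
- *(iii) $f_{\ell+1}=0$.*

*Then, for some scalar $\kappa\ne0$, either $f_0=\kappa$ and $\alpha=\beta\le1$, or $f_0=\kappa(X+Y)$ and $\alpha,\beta\in\{1,2\}$. In particular, $f_3=0$.*

*Proof.* Let $m\le\ell$ be largest with $f_m\ne0$, and put $D=d+m$. Comparing coefficients in $(Y-X)f_m=0$ shows that all basis monomials of degree $D$ have the same nonzero coefficient in $f_m$, and that $D\ge\max\{\alpha,\beta\}$. If $m<\ell$, then (ii) gives $D=\alpha=\beta$. When $m=0$, condition (i) now forces $d\le1$, and we are done.

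Suppose $m>0$, and let $a$ and $b$ be the coefficients of $X^\alpha$ and $Y^\beta$ in $f_{m-1}$. In the polynomial ring we have
$$(Y-X)f_{m-1}=f_m-aX^{\alpha+1}+bY^{\beta+1}.$$
Since $f_m(1,1)\ne0$ in characteristic zero, $a$ or $b$ is nonzero. By symmetry assume $a\ne0$. Then $D=\alpha+1$, and hence
$$m=\ell,\qquad \alpha=d+\ell-1,\qquad\beta\ge1.$$
Moreover $X^d$ occurs in $f_0$. So we may assume $f_0=X^d+\gamma Y^d$, where $\gamma=0$ if $d=0$.

Put $g_t=(1-Y)^t(1+\gamma Y^d)$. The equality of the coefficients of $f_\ell$ means that
$$g_\ell\equiv1+c(Y+\cdots+Y^\beta)\pmod{Y^{\beta+1}},\tag{2}$$
where $c=\gamma-\ell$ if $d=1$, and $c=-\ell$ otherwise. Multiplying by $1-Y$ and writing $k=\ell+1$, we obtain
$$[Y^j]\,(1-Y)^k(1+\gamma Y^d)=0\qquad\text{for }2\le j\le\beta.\tag{3}$$

If $\beta\ge2$, the case $j=2$ leaves two possibilities: $d=1$ and $\gamma=\ell/2$, or $d=2$ and $\gamma=-\binom k2$. The coefficient of $Y^3$ is then, respectively,
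$$\binom k2\Bigl(\frac\ell2-\frac{\ell-1}3\Bigr)\qquad\text{or}\qquad\binom k2\Bigl(\ell+1-\frac{\ell-1}3\Bigr).$$
Neither vanishes, so $\beta\le2$.

Suppose $\beta\ge\alpha=d+\ell-1$. If $\beta=1$, then $d=0$ and $\alpha=1$. If $\beta=2$, then $d\ge1$, whence $d=1$, $\ell=\alpha=2$ and $\gamma=1$. Both outcomes are as claimed.

Finally suppose $\beta<\alpha$. By (ii) and (2),
$$0=[Y^\beta]g_{\ell-1}=1+\beta c.$$
Thus $c\ne-\ell$, and so $d=1$ and $\alpha=\ell$. If $\beta=2$, then $c=-\ell/2$, which gives the impossible value $\ell=1$. Hence $\beta=1$, and (ii) with $t=1$ gives $\gamma=1$. Now $c=1-\ell=-1$ gives $\alpha=2$. ∎

Our second result is a well-known consequence of the Clebsch–Gordan formula. We include a short proof.

**Lemma 12.** *Let $0\le D\le h$ and $E\ge2h-D$. In $F[X,Y]/(X^{h+1},Y^{h+1})$, multiplication by $(X+Y)^{E-D}$ maps the component of degree $D$ onto that of degree $E$.*

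*Proof.* Suppose a nonzero linear form $\phi$ in degree $E$ vanishes on the image. The polynomial
$$p(u,v)=\sum_{i+j=E}\phi(X^iY^j)\frac{u^iv^j}{i!\,j!}$$
has degree at most $h$ in each variable, and is annihilated by $(\partial_u+\partial_v)^{E-D}$. Hence $p=(u-v)^{D+1}g$, where $g$ has degree at most $h-D-1$ in each variable. This gives $E\le2h-D-1$, a contradiction. ∎

## 4. Proof of Theorem 2(a)

The assertion is unaffected by extending the field, so assume $F$ uncountable and algebraically closed. Let $L$ be a counterexample of least coclass $r$, with $\dim L_i=1$ for $i\ge n$.

The elements which centralize some $L^m$ form an ideal $Z$. If $Z$ contained $L_j$ for some $j\ge n$, then $L^j$ would centralize some $L^m$, and $L$ would not be a counterexample. Hence $Z\cap L^n=0$, and $L/Z$ is a counterexample of coclass $r-\dim Z$. By minimality,
$$\text{no nonzero element of }L\text{ centralizes any }L^m.\tag{4}$$

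It follows that every nonzero ideal contains some $L^m$, and so $L$ is insoluble. If the parity sequence were ultimately constant, then (4) would force the odd part of $L$ to vanish, contrary to Theorem 5(a). We may therefore use the elements $x,y,e_i$ and the constituents of Section 2.

### 4.1. The main argument

Consider two constituents $B_\nu=(v_0,\ldots,v_\alpha)$ and $B_\mu=(w_0,\ldots,w_\beta)$. To a homogeneous element $g\in L$ we attach
$$f(g)=\sum_{i,j}\gamma_{ij}X^iY^j\in R,$$
where $\gamma_{ij}$ is the coefficient of $w_j$ in $[v_{\alpha-i},g]$. This polynomial is homogeneous, because $L$ is graded. Equation (1) gives
$$f([g,x])=(Y-X)f(g).$$

Let $(u_0,\ldots,u_\ell)$ be a constituent with $\ell\ge2$, and put $f_t=f(u_t)=(Y-X)^tf_0$. We check conditions (i)–(iii) of Theorem 11.

First, $u_0=[e,y]$, where $e$ is the preceding basis element. Hence
$$[v,u_0]=[v,e,y]\pm[v,y,e]$$
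for $v\in B_\nu$. The first summand is a multiple of the first element of a constituent, and the second vanishes unless $v=v_\alpha$. This proves (i).

For $t<\ell$ we have $[u_t,y]=0$, so that
$$[e_i,u_t,y]=\pm[e_i,y,u_t].\tag{5}$$
Consequently $u_t$ takes first elements to multiples of first elements. Also, only a last element can be taken to a nonzero multiple of a last element. This proves (ii). Condition (iii) follows from $[u_\ell,x]=0$.

If $\ell\ge3$, then Theorem 11 shows that $f(u_3)=0$ for every pair of constituents, contrary to (4). Hence all constituents have length at most three. The following stronger statement is proved in Section 8.

**Proposition 13.** *Only finitely many constituents of $L$ have length three.*

After increasing $n$ we may thus assume that no three consecutive $e_i$ have the same parity. Then $[e_i,[y,y]]$ or $[e_i,[x,y]]$ is nonzero, so
$$[L_i,L_2]=L_{i+2}\qquad\text{for }i\ge n.\tag{6}$$

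Let $K$ be the subalgebra generated by $L_2$, with degrees halved. Define linear forms $\lambda_i$ on $L_1$ by $[e_i,g]=\lambda_i(g)e_{i+1}$. Each vanishes on the even or the odd part of $L_1$. Since $\lambda_i(x+y)=1$, two of these forms are equal as soon as they are proportional.

### 4.2. Excluding an infinite-dimensional $K$

Suppose $K$ is infinite-dimensional. Its coclass is less than $r$, because $\dim L_1\ge2$. By minimality we may assume $[e_i,e_j]=0$ for all even $i,j\ge n$.

Write $[e_i,e_j]=c_{i,j}e_{i+j}$. For homogeneous $g\in L_1$, Equation (1) gives
$$c_{i,j}\lambda_{i+j}(g)=c_{i,j+1}\lambda_j(g)\pm c_{i+1,j}\lambda_i(g).\tag{7}$$
Call $(i,j)$ *admissible* if $i$ is odd, $j$ is even, both exceed $n$, and $c_{i,j}\ne0$. Applying (7) at $(i,j)$ and at $(i-1,j)$, we find that an admissible pair satisfies
$$c_{i,j+1}\ne0\qquad\text{and}\qquad\lambda_{i-1}=\lambda_j=\lambda_{i+j}.\tag{8}$$
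By (7) at $(i,j+1)$, one of $(i,j+2)$ and $(j+1,i+1)$ is also admissible. In either case (8) yields $\lambda_{i+j+2}=\lambda_{i+j}$.

By (4), every even $j>n$ belongs to admissible pairs with arbitrarily large $i$. Starting from one admissible pair, induction shows that $\lambda_m$ is a fixed form $\lambda$ for all large odd $m$. Equation (8) then gives $\lambda_j=\lambda$ for all even $j>n$. Thus $\ker\lambda$ centralizes some $L^m$. Since $\dim L_1\ge2$, this contradicts (4).

### 4.3. Excluding a finite-dimensional $K$

Suppose $K$ is finite-dimensional. Write $A=L^n=A^0\oplus A^1$, according to degrees modulo two. By (6) both summands are uniserial $K$-modules. Lemma 8 provides even homogeneous elements $z_0,z_1\in K$ such that $z_\eta$ acts injectively on $A^\eta$ and commutes there with $K$. Hence the centralizer of $e_i$ in $L_2$ depends periodically on $i$.

This centralizer determines, up to a scalar, the bilinear form
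$$(g,h)\mapsto\lambda_i(g)\lambda_{i+1}(h)-(-1)^{|g||h|}\lambda_i(h)\lambda_{i+1}(g)$$
on $L_1$. At least one of $\lambda_i,\lambda_{i+1}$ is supported on the odd part. If both are, we recover their product as a quadratic form on the odd part. Otherwise we recover their tensor product as a pairing between the even and odd parts. In both cases the unordered pair $\{\lambda_i,\lambda_{i+1}\}$ is determined.

So the $\lambda_i$ take finitely many values, and $\lambda_{i+1}$ is determined by $\lambda_i$ and the residue of $i$ modulo a fixed integer. It follows that $(\lambda_i)$ is ultimately periodic. Increasing $n$, we find an even integer $m>0$ such that $\theta:e_i\mapsto e_{i+m}$ preserves parity and commutes with the action of $L_1$ on $A$. It then commutes with the action of $L$.

Now $A(\theta-1)$ is an ideal of $L$, graded by parity and by degree modulo two. The quotient $G=A/A(\theta-1)$ is a Lie superalgebra of dimension $m$. Both $z_0$ and $z_1$ preserve the images of $A^0$ and $A^1$ in $G$, and $z_\eta$ is invertible on the image of $A^\eta$. A suitable linear combination of $z_0$ and $z_1$ therefore induces an invertible even derivation of $G$. By Lemma 6, $G$ is nilpotent.

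However, $[A,A]$ is a nonzero ideal of $L$, so it contains $e_i$ for all large $i$. Hence $G=[G,G]$. This contradiction proves Theorem 2(a). ∎

## 5. Inflation and the period

Let $H$ be a graded superalgebra, and let $\Lambda=F\oplus F\epsilon$ be the Grassmann algebra on one odd generator. Extend $\Lambda\otimes H$ by the odd derivation $\partial=d/d\epsilon$. This gives a Lie superalgebra $\widetilde H=H\oplus\epsilon H\oplus F\partial$ in which
$$[\epsilon a,b]=\epsilon[a,b],\qquad[\partial,\epsilon a]=a,\qquad[\epsilon a,\epsilon b]=[\partial,a]=[\partial,\partial]=0.$$
We give $H_i$ degree $2i$, give $\epsilon H_i$ degree $2i-1$, and give $\partial$ degree one.

Choose an even $h\in H_1$, possibly zero, and a subspace $S$ with $S+Fh=H_1$. We call the subalgebra generated by $\partial+\epsilon h$ and $\epsilon S$ an *inflation* of $H$. The construction of [CMN] uses a truncated polynomial ring in place of $\Lambda$.

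**Lemma 14.** *An inflation of $H$ contains $\widetilde H_i$ for every $i\ge2$.*

*Proof.* Put $y=\partial+\epsilon h$. Since $[y,y]=2h$ and $[y,\epsilon a]=a$ for $a\in S$, the inflation contains $H$. For $b\in H$ it also contains $[y,b]=\epsilon[h,b]$ and $\epsilon[S,b]$. Hence it contains $\epsilon H^2$. ∎

### 5.1. Finite-dimensional superalgebras with a uniserial module

The next proof uses the second centre in the manner of Kirillov's lemma on nilpotent Lie algebras.

**Proposition 15.** *Let $P$ be a finite-dimensional graded superalgebra acting faithfully on a uniserial module $V=\bigoplus_{i\in\mathbb Z}V_i$. If $P$ is abelian, then it is one-dimensional and even. Otherwise $P$ is an inflation of a graded superalgebra $H$, with generators $y=\partial+\epsilon h$ and $\epsilon S$, such that the following hold.*

- *$V=W\oplus Wy$, where $W$ is the sum of the $V_i$ with $i$ in one residue class modulo two.*
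- *$H$ acts faithfully and uniserially on both $W$ and $Wy$, and $\epsilon H$ annihilates $W$.*

*Proof.* The abelian case follows from Lemma 8. Otherwise choose a homogeneous noncentral element $u$ of the second centre. Then $[u,P^2]=0$. By Lemma 8, we have $[u,g]=\chi(g)z$ for $g\in P_1$, where $z$ is a nonzero even central element and $\chi$ is a nonzero linear form. Choose a homogeneous $y\in P_1$ with $\chi(y)=1$. It has the parity of $u$.

If $u$ were even, then $uy-yu$ would act as the identity on the nonzero finite-dimensional space $V/V(z-1)$. Taking traces excludes this. Thus $u$ and $y$ are odd, and $uy+yu=z$ on $V$.

We claim that there are decompositions
$$P_1=Fy\oplus U,\qquad V=W\oplus Wy,\qquad\text{with }WU=0,\tag{9}$$
possibly for a different odd $y$, with $W$ as in the statement.

Suppose first that $u^2=0$ on $V$. Put $W=\ker u$ and $U=\ker\chi$. Since $z$ is invertible on $V$, the equation $uy+yu=z$ gives $V=W\oplus Wy$, with $y$ injective on $W$. Hence $W$ contains exactly one of any two consecutive components. The subspace $U$ preserves $W$ and has degree one, so it annihilates $W$.

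If $u^2\ne0$, then $u\in P_1$, and $[u,u]$ is a nonzero central element of degree two. Take $y=u$ and $W=\bigoplus_iV_{2i}$. All the $V_{2i}$ have the same annihilator $U$ in $P_1$, and (9) follows again.

For a homogeneous operator $a$ on $W$, extend $a$ to $V$ and define $\epsilon a$ and $\partial$ by
$$(wy)a=(-1)^{|a|}(wa)y,\qquad w(\epsilon a)=0,\quad(wy)(\epsilon a)=wa,\qquad w\partial=wy,\quad(wy)\partial=0.$$
These operators satisfy the relations displayed before Lemma 14.

Let $h$ be the restriction of $y^2$ to $W$, and let $S$ consist of the restrictions of $[y,g]$ for $g\in U$. They generate a finite-dimensional graded superalgebra $H$ of operators on $W$, and $\widetilde H$ acts faithfully on $V$. By (9) we have $y=\partial+\epsilon h$ and $U=\epsilon S$. Finally, if $V_i\subseteq W$ then $V_iH_1=V_iyP_1=V_{i+2}$. So $H$ is uniserial on $W$, and hence on $Wy$. ∎

**Corollary 16.** *In Proposition 15 the class of $P$ is a power $q=2^s$ of two, and $P_q$ is spanned by an even element $z$ acting bijectively on $V$. The derived length of $P$ is $s+1$, and $z\in P^{(s)}$. Up to a shift and an interchange of parities, the parities of $V$ repeat the first $q$ terms of the Thue–Morse sequence. Their least period is $q$.*

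*Proof.* We use induction on the class, the abelian case being clear. By Lemma 14 the class of $P$ is twice that of $H$, and their top components coincide. The inclusions $H\subseteq[P,P]\subseteq\Lambda\otimes H$ give the assertions on the derived series.

The parities of $V=W\oplus Wy$ arise from those of $W$ by the Thue–Morse substitution $0\mapsto01$, $1\mapsto10$. For $q>1$, a shift by $q/2$ reverses all parities, so the least period is $q$. ∎

### 5.2. Proof of Theorem 2(b)–(d)

Take $n\ge2$ so large that $A=L^n$ is abelian with one-dimensional components. Put $C=C_L(A)$ and $P=L/C$. Extend the faithful uniserial $P$-module $A$ to a uniserial module $V$ with components in all degrees. Corollary 16 gives (b) and (c).

The ideal $[C,C]$ is finite-dimensional, because $A$ is central of finite codimension in $C$. If $L$ is just infinite, then $C$ is therefore abelian, and $L^{(s+2)}=0$. The ideal $L^{(s)}$ has finite codimension and contains an element acting injectively on $A$. So $L^{(s+1)}\ne0$, proving (d). ∎

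### 5.3. Proof of Theorem 2(e)

We keep this notation and use induction on $r$. Factoring out a nonzero finite-dimensional ideal lowers the coclass and preserves the period. So assume there is no such ideal; then $C$ is abelian. Since $r\ge1$, there is nothing to prove for $q\le2$.

For $q=4$ we must exclude $r=1$. In that case $L_1$ is two-dimensional and not purely even. If it were purely odd, it would be spanned by elements $y$ with $L_2=F[y,y]$, giving $L_3=0$. So it is spanned by an even $x$ and an odd $y$.

Put $y_0=y$ and $y_{i+1}=[y_i,x]$. Lemma 9 gives $[y,y]=0$ and $L_3=Fy_2$. By (c) the component $L_4$ is even, so $y_3=0$ and $L_4=F[y_2,y]$. Now $[y_2,y,y]=0$, and
$$6[y_2,y,x]=6[y_2,y_1]=[y,y,x,x,x]=0.$$
Thus $L_5=0$, a contradiction.

Assume from now on that $q\ge8$, and apply Proposition 15. Write $L_1=Fy\oplus U$, where $y$ is an odd lift of $\partial+\epsilon h$ and $U$ is the preimage of $\epsilon S$.

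**Case 1: $W$ consists of the components of odd degree.** Put
$$N=U\oplus L_3\oplus L_5\oplus\cdots,\qquad E=L_2\oplus L_4\oplus\cdots.$$
Then $[N,N]$ is an ideal of $E$. It is finite-dimensional, because $N$ acts on $V$ through $\epsilon H$ and so centralizes $N\cap A$. Let $\bar L=E/[N,N]$, with degrees halved.

We have $L_{2i}\subseteq[L_{2i-1},y]+[N,N]$ for all $i\ge1$. For homogeneous $a\in E$ and $g\in U$ we also have
$$2[a,y,y]=[a,[y,y]],\qquad[a,g,y]\equiv[a,[g,y]]\pmod{[N,N]}.$$
Hence $\bar L$ is generated in degree one, and
$$\dim\bar L_i\le\min\{\dim L_{2i-1},\dim L_{2i}\}.$$
So its coclass is at most $r/2$. Its parity sequence is ultimately that of $Wy$, with least period $q/2$. Induction gives $q/2\le r$.

**Case 2: $W$ consists of the components of even degree.** We will show that $C_i=C\cap L_i$ is nonzero for some $i\le5$. Since $L$ has no nonzero finite-dimensional ideal, it will follow that $C_i\ne0$ for all $i\ge5$. Then $\dim L_i\ge2$ for $5\le i\le q$, and so $r\ge q-4\ge q/2$.

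Let $z\in L_q$ be an even element with nonzero image in $P$. Its kernel on $C$ is a finite-dimensional ideal, hence zero, and $Cz^k\subseteq A$ for large $k$. We may therefore regard $C$ as a submodule of $V$. The map $\delta(a)=[a,z]$ takes $L$ into $C$ and satisfies
$$\delta([a,b])=\delta(a)b-(-1)^{|a||b|}\delta(b)a.\tag{10}$$

Suppose $\delta(U)=0$. Since $V_q\subseteq W$, there is an even $v\in V_q$ with $\delta(y)=vy$ and $vU=0$. The map $a\mapsto va$ also satisfies (10), and agrees with $\delta$ on $L_1$, hence on $L$. But it vanishes on $A$, where $\delta$ is injective. This contradiction shows that $\delta(U)=V_{q+1}$.

Now suppose $C_i=0$ for $i\le5$, and identify $L/L^6$ with $P/P^6$. On $S\oplus H_2\oplus H_3$ define the parity-reversing map $\phi(a)=\delta(\epsilon a)$. For $b\in H_1$ we have $\delta(b)\in W$. So (10) gives
$$\phi([a,b])=\phi(a)b\qquad\text{for }a\in S\oplus H_2.$$
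Therefore $\phi$ maps $S,H_2,H_3$ onto $V_{q+1},V_{q+3},V_{q+5}$, and its kernel is an ideal of $H/H^4$.

The quotient by this ideal is generated by the images of $h$ and of a homogeneous $u\in S$ with $\phi(u)\ne0$. Lemma 9 shows that $V_{q+1},V_{q+3},V_{q+5}$ all have the same parity. This is impossible, since the parity sequence of $Wy$ is a concatenation of pairs $01$ and $10$. ∎

## 6. Construction of the extremal superalgebras

We prove Theorem 3, beginning with $r=2$. Let $V$ have basis $e_1,e_2,\ldots$, where $e_i$ is even for $i\equiv1,2\pmod4$ and odd otherwise. Define an even operator $x$ and an odd operator $y$ by
$$e_ix=e_{i+1},\ e_iy=0\quad(i\text{ odd}),\qquad e_ix=0,\ e_iy=e_{i+1}\quad(i\text{ even}).$$
Then $x^2=y^2=0$. The operator $z=xyxy+yxyx$ takes $e_i$ to $e_{i+4}$ and commutes with $x$ and $y$. Put $y_1=yx-xy$ and $y_2=-2xyx$.

In the semidirect sum of $\mathfrak{gl}(V)$ and the abelian ideal $V$, let $L$ be generated by $x'=x+e_1$ and $y$. Direct calculation gives
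$$[y,y]=0,\qquad[y,x']=y_1,\qquad[y_1,y]=0,\qquad[y_1,x']=y_2+e_3,$$
$$[y_2+e_3,x']=3e_4,\qquad[y_2+e_3,y]=-2z.$$
It follows that $L_i=Fe_i$ for $i\ge5$. The components have dimensions $2,1,1,2,1,1,1,\ldots$, so $L$ has coclass two and period four.

Now let $H$ have coclass $r$ and period $2r$, and be generated by an even $x$ and an odd $y$ of degree one. Consider its inflation generated by the even element $\epsilon y$ and the odd element $\partial+\epsilon x$. By Lemma 14, its sequence of dimensions is that of $H$ with every term repeated. Its parity sequence arises from that of $H$ by $0\mapsto10$, $1\mapsto01$. So it has coclass $2r$ and period $4r$, and the construction can be iterated.

By Theorem 2(e), none of these superalgebras has a nonzero finite-dimensional ideal. Hence they are just infinite. The remaining assertions of Theorem 3 follow from Theorem 2(c) and (d). ∎

Two consecutive inflations replace the odd generator $y$ by $\partial'+\epsilon'\epsilon y$. This is the recursion satisfied by the generators of the self-similar superalgebra of [dMP].

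## 7. Proofs of Theorem 1 and Corollary 4

Suppose first that $L$ is infinite-dimensional. In the notation of Subsection 5.2 we have $L^{2r+1}\subseteq L^{q+1}\subseteq C$. The finite-dimensional ideal $[C,C]$ has dimension at most $r$, so it is centralized by $L^r$. Hence $L^{2r+1}$ has class at most two.

For the finite-dimensional case, take any sequence of graded superalgebras of coclass $r$ whose finite classes tend to infinity. The fields may vary. It suffices to show that infinitely many members satisfy the conclusion of Theorem 1.

### 7.1. Passing to a limit

Take the ultraproduct in each degree with respect to a nonprincipal ultrafilter. The direct sum of these components is an infinite-dimensional graded superalgebra $L^*$ of coclass at most $r$, over a field of characteristic zero. Let $q\le2r$ be its period.

By Theorem 2 there are $n>q$ and an even element of $L^*_q$ such that, for all $i\ge n$, the component $L_i^*$ is one-dimensional and is mapped by that element onto $L^*_{i+q}$. We may also assume that $[(L^*)^{q+1},(L^*)^{q+1}]$ vanishes in these degrees. Put
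$$b=n+q,\qquad e=2r+4b+q.$$

By Łoś's theorem, infinitely many members $L$ of our sequence have the following properties, where $J=L^{q+1}$ and $Z=[J,J]$.

- The components $L_n,\ldots,L_{n+q}$ are one-dimensional, with the same parities as in $L^*$.
- Some even $z\in L_q$ satisfies $[L_n,z]=L_{n+q}$.
- The component $L_{2e+r}$ is not contained in $Z$.

Fix such an $L$, and let $t\ge2e+r$ be the highest degree of $M=J/Z$. Since $[L,z]\subseteq J$, the element $z$ commutes with $L$ on $M$. Therefore $M_{i+q}=M_iz$ for all $i\ge n$. In particular, $M$ is generated over $F[z]$ in degrees less than $b$.

We have $\sum_{i\le t}\dim Z_i\le r$, so $Z_d=0$ for some $d$ with $t-r\le d\le t$. Thus $d\ge2e$, and $Z=Z'\oplus Z''$ is the sum of two ideals, lying in degrees below and above $d$. Moreover $\dim Z'\le r$. We will prove that
$$L_{d+e}=0\qquad\text{and}\qquad[Z'',J]=0.\tag{11}$$
Then $J\cap L^r$ centralizes $Z$, and Theorem 1 follows because $L^{2r+1}\subseteq J\cap L^r$.

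### 7.2. Proof of (11)

Both assertions concern degrees above $d$. We may therefore factor out $Z'$ and assume $Z\subseteq L^{d+1}$.

Put $I=L^e$. If $q<i<e$ and $i+j=m>d$, then $j>e$, and (1) gives
$$[L_i,L_j]\subseteq[Z_{m-1},L_1]+[L_{i+1},L_{j-1}].$$
Induction on $m$, with downward induction on $i$, shows that $Z=[I,I]$. Consequently
$$[Z,J]\subseteq[I,J,I]\subseteq[Z,I]\subseteq L^{d+e+1}.\tag{12}$$

Next let $Q=Z/[Z,J]$. For homogeneous $m_1,m_2\in M$ of degrees less than $b$, consider the linear map
$$F[X,Y]\to Q,\qquad X^iY^j\mapsto[m_1z^i,m_2z^j].$$
The images of these maps span $Q$, and multiplication by $X+Y$ corresponds to the action of $z$.

Put $h=\lfloor t/q\rfloor$ and $D=\lfloor(d-2b)/q\rfloor$. Each map annihilates the ideal $(X^{h+1},Y^{h+1})$, because $M$ vanishes above degree $t$. It also annihilates the homogeneous polynomials of degree $D$, because $Q$ vanishes in degrees at most $d$. By Lemma 12 it annihilates all homogeneous polynomials of degree at least $2h-D$. Since
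$$2b+q(2h-D)\le2t-d+4b+q\le d+e,$$
we obtain $Q_{d+e}=0$.

Also $M_{d+e}=0$, as $d+e>t$. Together with (12) this gives $L_{d+e}=0$, and then $[Z,J]=0$. This proves (11) and Theorem 1. ∎

### 7.3. Proof of Corollary 4

Passing to the graded superalgebra associated with the lower central series preserves the class and both dimensions. Suppose that $a+b-f(a,b)$ is bounded along a sequence of pairs while $\min\{a,b,|a-b|\}$ tends to infinity. After passing to a subsequence of constant coclass, we may apply Subsection 7.1.

For each member $L$ selected there, (11) bounds $\dim L-t$ independently of $L$. The components $M_n,\ldots,M_t$ are one-dimensional and repeat the parities of $L^*$. They account for all but a bounded part of $\dim L$. By Theorem 2(b), a period is either constant or has equally many even and odd terms. So the minimum is bounded on infinitely many members, a contradiction.

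For the converse, consider three infinite-dimensional superalgebras. The first two have basis $x,e_1,e_2,\ldots$, with $x$ even, $[e_i,x]=e_{i+1}$ and $[e_i,e_j]=0$. The $e_i$ are all even in the first and all odd in the second. The third is the superalgebra of period four from Section 6.

If $b$, $a$ or $|a-b|$ is bounded, then the corresponding superalgebra has a quotient by a term of its lower central series whose dimensions fall short of $(a,b)$ by bounded amounts. Adding an abelian direct summand gives dimensions $(a,b)$ and bounded coclass. ∎

## 8. Proof of Proposition 13

We return to the counterexample $L$ of Section 4. It satisfies (4), and all its constituents have length at most three. Suppose infinitely many have length three. Write $p_\nu$ for the first element of $B_\nu$.

### 8.1. The action of a constituent of length three

**Lemma 17.** *Let $(u_0,u_1,u_2)$ be a constituent. There are an integer $k\ge1$ and a scalar $\kappa\ne0$ with the following properties.*

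- *(a) Each $u_t$ maps every $B_\nu$ into the span of $B_{\nu+k}$. For each such pair, $f(u_0)$ equals $\pm\kappa$ or $\pm\kappa(X+Y)$, as in Theorem 11.*
- *(b) For each $\nu$ there is $\sigma(\nu)\in\{0,1\}$ such that*
$$[p_\nu,u_{\sigma(\nu)}]=\pm\kappa p_{\nu+k},\qquad[p_\nu,u_{1-\sigma(\nu)}]=0.$$
*If $B_\nu$ has length three, then $\sigma(\nu)=1$.*
- *(c) The elements $u_t$ are even.*

*Proof.* By (4), $f_0=f(u_0)$ is nonzero for some pair $(B_\nu,B_{\nu+k})$. In every case of Theorem 11, the monomial $X^\alpha$ occurs in exactly one of $f_0,f_1$, with coefficient $\pm\kappa$. The same holds for $Y^\beta$. These monomials record the action from first element to first element, and from last element to last element. In particular $k\ge1$.

By (5), for $t=0,1$ the last-to-last coefficient of $u_t$ for one pair equals, up to sign, its first-to-first coefficient for the next pair. Proceeding in both directions, we find that $f_0\ne0$ for every pair $(B_\nu,B_{\nu+k})$, with the same $\kappa$ up to sign.

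If $B_\nu$ has length three, then $X^\alpha=X^2$ occurs in $f_1$. Thus $[p_\nu,u_1]$ is a nonzero multiple of $p_{\nu+k}$, which shows that $k$ is unique. This proves (a). Assertion (b) follows because $u_0$ and $u_1$ take first elements to multiples of first elements.

Finally, take $B_\nu=(u_0,u_1,u_2)$ itself, with the sign of $\kappa$ chosen so that $f_0=\kappa(X+Y)$. The coefficients of $X$ in $f_0$ and of $X^2$ in $f_1$ give
$$[u_1,u_0]=\kappa p_{\nu+k},\qquad[u_0,u_1]=-\kappa p_{\nu+k}.$$
The bracket of odd elements is symmetric, so (c) follows. ∎

### 8.2. The function $\sigma$ is ultimately constant

Let $(u_0,u_1,u_2)=B_\mu$. By Lemma 17, the elements $u_0$ and $u_1$ generate an ordinary Lie algebra with basis
$$u_0,\ u_1,\ p_{\mu+k},\ p_{\mu+2k},\ \ldots.$$
When both generators are given degree one, it is a graded Lie algebra of coclass one. By Theorem 5(b), the value $\sigma(\mu+jk)$ is independent of $j\ge1$.

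Comparing degrees in Lemma 17(b) gives
$$\deg p_{\nu+k}-\deg p_\nu=\deg u_0+\sigma(\nu).\tag{13}$$
Constituents have bounded length. Summing (13) therefore shows that, for each fixed $\nu$, the sum
$$\sum_{j=1}^{N}\bigl(\sigma(\nu+jk)-\sigma(\mu+jk)\bigr)$$
is bounded as $N$ grows. Its terms lie all in $\{0,1\}$ or all in $\{0,-1\}$, so almost all vanish.

Hence $\sigma$ is ultimately constant. Since infinitely many constituents have length three, the constant is $1$. By (13), $B_\nu$ and $B_{\nu+k}$ then have the same length for large $\nu$. Theorem 11 leaves only the following two possibilities for such $\nu$, where $\kappa_\nu=\pm\kappa$.

| Length of $B_\nu$ and $B_{\nu+k}$ | $f(u_0)$ | $f(u_1)$ |
|---|---|---|
| $2$ | $\kappa_\nu$ | $\kappa_\nu(Y-X)$ |
| $3$ | $\kappa_\nu(X+Y)$ | $\kappa_\nu(Y^2-X^2)$ |

Both lengths occur infinitely often. Indeed, by Lemma 17(c), two adjacent constituents cannot both have length three.

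### 8.3. The contradiction

Choose a constituent $B_\nu=(v_0,v_1,v_2)$ with $\nu$ large. Then $B_{\nu+k}=(w_0,w_1,w_2)$ also has length three, and
$$[v_1,u_0]=\pm\kappa w_0.$$
The conclusions of Subsection 8.2 apply to the actions of these two constituents as well, with nonzero constants $\kappa'$ and $\kappa''$ respectively.

Let $e$ be the last element of a constituent so far out that the table applies to all three actions. By (1),
$$\pm\kappa[e,w_0]=[e,v_1,u_0]-[e,u_0,v_1].\tag{14}$$
All terms are multiples of the same basis element. The left-hand side has coefficient $\pm\kappa\kappa''$. The first term on the right has coefficient $\pm\kappa\kappa'$, because $v_1$ takes $e$ to $\pm\kappa'$ times a last element.

If the constituent of $e$ has length three, then $[e,u_0]$ is a multiple of a middle element, which $v_1$ annihilates. So (14) gives $\kappa''=\pm\kappa'$.

If it has length two, then $[e,u_0]$ is a multiple of a first element, and $[e,u_0,v_1]$ has coefficient $\pm\kappa\kappa'$. So (14) gives $\kappa''\in\{0,\pm2\kappa'\}$.

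These conclusions are incompatible in characteristic zero. This proves Proposition 13. ∎
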